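\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{\mathbf{Aut}}
\DeclareMathOperator{\Iso}{\mathbf{Iso}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\length}{length}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
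\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}{Question}

\begin{document}

\title[Exotic bundles and zero-cycles]{Exotic principal bundles over $\A^1$ and zero-cycles on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a simple simply-connected group scheme over a Dedekind ring $R$, anisotropic over the fraction field. We classify the generically trivial $\bG$-bundles over $\A^1_R$ by local data. Each such bundle has a jumping divisor, and we show that this divisor comes from an effective zero-cycle on a flag scheme of $\bG$. For an anisotropic group over a perfect field this determines exactly which charges occur for bundles over the affine plane. We deduce that an isotropy hypothesis in the Bass--Quillen problem for principal bundles is necessary over every integral domain. In characteristic zero we characterize the groups all of whose bundles over affine spaces over regular rings are pullbacks from the base. The split simple simply-connected ones are $SL(n)$, $Sp(2n)$, and $Spin(10)$.
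\end{abstract}

\maketitle

\section{Introduction}
By the theorems of Quillen, Suslin, and Lindel~\cite{Qui,Sus,Lin}, vector bundles over $\A^n_R$ come from $\spec R$ whenever $R$ is a smooth algebra over a field. Principal bundles under other reductive groups behave differently. Over a perfect field they are constant on $\A^1$ by a theorem of Raghunathan and Ramanathan~\cite{RR}. However, Parimala~\cite{Par} found non-constant quadratic spaces over the real affine plane, and Raghunathan~\cite{Rag} found non-constant bundles over $\A^2$ for a large class of anisotropic groups.

Fedorov~\cite{Fed} explained the mechanism. Non-constant, or \emph{exotic}, bundles over $\A^1_R$ appear when the group scheme is anisotropic at the generic point of $\spec R$ and isotropic at a closed point. He deduced that they exist even for the split group $Spin(7)$ over the complex numbers. In the opposite direction, \v Cesnavi\v cius~\cite{Ces2} proved that generically trivial bundles under totally isotropic groups are pullbacks, provided that $R$ is regular and contains a field. This leaves two natural questions.

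\begin{question}\label{q:inv}
When exotic bundles exist, how can they be classified, and which values do their numerical invariants take?
\end{question}

\begin{question}\label{q:which}
For which reductive groups $G$ is every $G$-bundle over $\A^1_R$, with $R$ regular, a pullback from $\spec R$?
\end{question}

We study Question~\ref{q:inv} over Dedekind rings of arbitrary characteristic. An exotic bundle is equivalent to a finite collection of local data (Theorem~\ref{th:class}), and it has a basic invariant, its \emph{jumping divisor}. Our main result, Theorem~\ref{th:cycle}, says that this divisor is the image of an effective zero-cycle on a certain flag scheme $Y$ of the group. For the affine plane the condition is also sufficient: a bundle of charge $c$ exists if and only if $Y$ carries an effective zero-cycle of degree $c$ (Theorem~\ref{th:plane}).

For Question~\ref{q:which} we give a complete answer in characteristic zero (Theorem~\ref{th:crit}). It was expected in~\cite[Rem.~2.6]{Fed} that every non-special simple group has exotic bundles. This is true for simply-connected groups with exactly one exception, $Spin(10)$. There are also infinitely many exceptions of type $A$ that are not simply-connected.

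\subsection{The method}
An exotic bundle over a Dedekind base extends uniquely to $\P^1$, so it is a curve in the stack $\cB$ of bundles over $\P^1$ trivialized at a point. The stack $\cB$ is smooth, and the trivial bundle is an open point of it. The complement of this point is a divisor $\Theta$, whose general point determines a parabolic subgroup. An exotic bundle may meet $\Theta$ at a very singular point. We deform the curve so that it meets only the general stratum of $\Theta$, and then specialize the resulting parabolic subgroups.

Over the complex numbers, the description of a general framed bundle over the plane by simple jumping lines belongs to the factorization theory of Braverman, Finkelberg, and Gaitsgory~\cite{BFG}. We borrow this idea, though we do not use their results. Uniqueness of extensions for anisotropic groups is the principle behind~\cite{Rag} and~\cite[Thm.~5]{Fed}.

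\section{Main results}
\subsection{Conventions}
Reductive group schemes have connected fibers, and a ``bundle'' is a principal bundle. A semi-simple group scheme is \emph{simple} if its geometric fibers have connected Dynkin diagrams. A semi-simple group over a field is \emph{isotropic} if it has a non-trivial co-character, and \emph{anisotropic} otherwise. A reductive group scheme over a local ring is \emph{totally isotropic} if its adjoint group has a parabolic subgroup scheme whose geometric fibers contain no simple factor. Over a general ring we require this at every local ring.

We denote the coordinate on $\A^1\subset\P^1$ by $t$. A \emph{framing} of a bundle over $\A^1_T$ or $\P^1_T$ is a trivialization along the section $t=0$. A bundle with a framing is called \emph{framed}.

Let $\bG$ be a simple simply-connected group scheme over $U$. Let $\theta$ be the highest root of its root system, and let $\theta^\vee$ be the corresponding coroot. A co-character of a fiber of $\bG$ is \emph{of type} $\theta^\vee$ if it is geometrically conjugate to $\theta^\vee$. We denote by $Y=Y(\bG)$ the scheme of parabolic subgroups that are geometrically defined by co-characters of type $\theta^\vee$. Since diagram automorphisms fix $\theta^\vee$, the scheme $Y$ is smooth and projective over $U$ with geometrically connected fibers. In characteristic zero it is the \emph{adjoint variety}, the closed orbit in the projectivized Lie algebra.

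\subsection{Principal bundles over Dedekind bases}\label{sect:dedekind}
Let $R$ be a Dedekind domain with fraction field $K$, and set $U=\spec R$. For a closed point $x\in U$, let $\hat\cO_x$ be the completed local ring, $\hat K_x$ its fraction field, and $k(x)$ its residue field. Let $\bG$ be a simple simply-connected $U$-group scheme \emph{such that $\bG_K$ is anisotropic}.

An \emph{arc at $x$} is a framed $\bG$-bundle over $\P^1_{\hat\cO_x}$ that is trivial over $\P^1_{\hat K_x}$. Let $\cA_x$ be the pointed set of isomorphism classes of arcs at $x$.

\begin{theorem}\label{th:class}
\begin{enumerate}
\item Every generically trivial framed $\bG$-bundle $\cE$ over $\A^1_U$ extends to a bundle $\hat\cE$ over $\P^1_U$. The extension is unique up to a unique isomorphism.
\item Restricting $\hat\cE$ to the rings $\hat\cO_x$ gives a bijection from the set of isomorphism classes of such framed bundles to the set of families $(a_x)\in\prod_x\cA_x$ with $a_x$ trivial for almost all $x$.
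\item The set $\cA_x$ has a non-trivial element if and only if $\bG_{k(x)}$ is isotropic.
\end{enumerate}
\end{theorem}

In Definition~\ref{def:jump} we attach to $\cE$ an effective divisor
\[
 J(\cE)=\sum_x m_x(\cE)\,x
\]
on $U$, the \emph{jumping divisor}. It does not depend on the framing. Its support consists of the points $x$ such that $\hat\cE$ is non-trivial on $\P^1_{k(x)}$, and it vanishes if and only if $\cE$ is trivial.

\begin{theorem}\label{th:cycle}
\begin{enumerate}
\item For every $\cE$ as above and every closed point $x$, the variety $Y_{k(x)}$ has an effective zero-cycle of degree $m_x(\cE)$ over $k(x)$.
\item Let $D$ be an effective divisor on $U$ such that $Y$ has a $k(x)$-point for every $x$ in the support of $D$. Then $D=J(\cE)$ for some $\cE$.
\end{enumerate}
\end{theorem}

Theorems~\ref{th:class} and~\ref{th:cycle} are proved in Sections~\ref{sect:class} and~\ref{sect:cycle}.

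\begin{example}
Let $R=\Z$, and let $\bG$ be the spinor group of the $E_8$ lattice, or any other simple simply-connected group scheme over $\Z$ with compact real points. By Lang's theorem $Y$ has a point over every finite field. Hence every effective divisor on $\spec\Z$ is the jumping divisor of a $\bG$-bundle over $\A^1_\Z$.
\end{example}

\subsection{Principal bundles over the affine plane}
Let $k$ be a field, and let $G$ be an anisotropic simple simply-connected $k$-group. Then $k$ is infinite, and $G$ remains anisotropic over $k(z)$. We view $\A^2_k=\spec k[z,t]$ as the affine line over $k[z]$. For a generically trivial $G$-bundle $\cE$ over $\A^2_k$ that is trivial along $t=0$, we call $\deg J(\cE)$ the \emph{charge} of $\cE$. If $k$ has characteristic zero, then both conditions hold for every bundle that is trivial at the origin, by~\cite{RR}.

\begin{theorem}\label{th:plane}
Assume that $k$ is perfect. There is a $G$-bundle of charge $c$ over $\A^2_k$ if and only if $Y(G)$ has an effective zero-cycle of degree $c$. In particular, the smallest charge of a non-trivial bundle is the smallest degree of a closed point of $Y(G)$.
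\end{theorem}
\begin{proof}
Let $\cE$ have charge $c$. For each $x$, push the zero-cycle of Theorem~\ref{th:cycle}(i) forward from $Y_{k(x)}$ to $Y$. The sum of these cycles has degree $\sum_xm_x(\cE)[k(x):k]=c$.

Conversely, let $\sum n_iy_i$ be an effective zero-cycle of degree $c$. Since $k$ is perfect and infinite, there are distinct closed points $x_i\in\A^1_k$ with $k(x_i)\approx k(y_i)$. Apply Theorem~\ref{th:cycle}(ii) to $D=\sum n_ix_i$.
\end{proof}

\begin{example}
Let $G=SL(1,A)$, where $A$ is a central division algebra of degree $n>1$. Then $Y$ has a point exactly over the splitting fields of $A$, so the charges are the multiples of $n$. If $G$ has type $G_2$, then $Y$ has a point exactly over the fields where the norm form of the octonion algebra is isotropic. By Springer's theorem the charges are the even numbers.
\end{example}

\subsection{Groups without exotic bundles}
The Bass--Quillen conjecture for principal bundles~\cite[Sect.~3.6]{Ces1} predicts that, for a totally isotropic $\bG$ over a regular ring $R$, Zariski locally trivial $\bG$-bundles over $\A^n_R$ are pullbacks. The next theorem shows that total isotropy at the generic point is necessary for every group and every integral base.

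\begin{theorem}\label{th:converse}
Let $R$ be any integral domain with fraction field $K$. Let $\bG$ be a reductive $R$-group scheme such that $\bG_K$ is not totally isotropic. Then there is a Zariski locally trivial $\bG$-bundle over $\A^2_R$ that is not a pullback from $\spec R$.
\end{theorem}

For a simple simply-connected group over a field, this can also be extracted from~\cite[Cor.~2.3]{Fed}.

\begin{theorem}\label{th:crit}
Let $G$ be a reductive group over a field $k$ of characteristic zero. The following are equivalent.
\begin{enumerate}
\item For every regular $k$-algebra $R$ and every $n$, each $G$-bundle over $\A^n_R$ is a pullback from $\spec R$.
\item For every discrete valuation ring $R$ containing $k$, each $G$-bundle over $\A^1_R$ is a pullback from $\spec R$.
\item For every field $F\supset k$ and every $G$-bundle $\cF$ over $F$, the group $\Aut(\cF)$ is totally isotropic.
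\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sect:constructing}. Condition (iii) was analyzed for simple groups by Tits~\cite{Tit} and Ofek~\cite{Ofe}, and the following list is theirs.

\begin{corollary}\label{cor:list}
A split simple $k$-group satisfies the conditions of Theorem~\ref{th:crit} if and only if it is one of the following:
\[
 SL(n)/\mu_d\ \text{ where some prime divides $n$ but not $d$},\qquad Sp(2n),\qquad Spin(10).
\]
\end{corollary}

Thus $Spin(10)$ and $SL(6)/\mu_2$ are non-special simple groups without exotic bundles.

\subsection{Relation to the conjecture of Grothendieck and Serre}
The questions of~\cite{Fed} arose from the conjecture that generically trivial bundles over regular local rings are trivial. It is a theorem for rings containing an infinite field~\cite{FP} and, by Liu~\cite{Liu}, for all unramified regular local rings. Cases of the ramified conjecture are treated in~\cite{Guo,Tur}. The general ramified case is the main open problem in the subject, and \emph{this paper does not settle it or any new case of it}. Our results concern only the failure of homotopy invariance.

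\subsection{Organization of the paper}
Section~\ref{sect:general} collects the known results that we use, together with two lemmas on co-characters. In Section~\ref{sect:stack} we study the stack of framed bundles and its boundary divisor. Sections~\ref{sect:class} and~\ref{sect:cycle} contain the proofs of Theorems~\ref{th:class} and~\ref{th:cycle}. The remaining statements are proved in Section~\ref{sect:constructing}.

\section{Generalities on principal bundles}\label{sect:general}
\subsection{Recollections}
Let $H$ be a reductive group over a field $F$. For a co-character $\lambda:\Gm\to H$, let $\cE_\lambda$ be the $H$-bundle over $\P^1_F$ induced from $\cO(1)$. We use the following results.

\smallskip\noindent(A) An $H$-bundle over $\P^1_F$ that is trivial at a rational point is isomorphic to $\cE_\lambda$ for some $\lambda$ defined over $F$. The bundle determines the geometric conjugacy class of $\lambda$, which we call its \emph{type}. See~\cite{Gil,Ans}.

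\smallskip\noindent(B) If $H$ is semi-simple and anisotropic, then $H(F[t])=H(F)$. Indeed, the affine Grassmannian of $H$ has only one $F$-point by~\cite[Sect.~6]{Fed}. So an element of $H(F[t])$ is regular at infinity, and hence constant.

\smallskip\noindent(C) A bundle under a reductive group scheme, defined on a regular two-dimensional scheme away from finitely many closed points, extends over these points~\cite[Thm.~6.13]{CTS}. On a normal Noetherian scheme, an isomorphism of bundles defined away from a closed subset of codimension at least two extends uniquely, because the scheme of isomorphisms is affine over the base.

\smallskip\noindent(D) If $F$ is perfect, then every $H$-bundle over $\A^1_F$ is a pullback from $\spec F$~\cite{RR}.

\smallskip\noindent(E) If $R$ is a regular ring containing a field and $\bG$ is a totally isotropic reductive $R$-group scheme, then every generically trivial $\bG$-bundle over $\A^n_R$ is a pullback from $\spec R$~\cite{Ces2}.

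\subsection{Co-characters of type $\theta^\vee$}
\begin{lemma}\label{lm:cochar}
Let $H$ be a simple simply-connected group over a field $F$. Then $Y(H)$ has an $F$-point if and only if $H$ has a co-character of type $\theta^\vee$ defined over $F$.
\end{lemma}
\begin{proof}
Such a co-character defines a point of $Y(H)$. Conversely, let $P$ be an $F$-point of $Y(H)$, and let $L$ be a Levi subgroup of $P$. Over a separable closure, choose a maximal torus $T\subset L$ and a Borel subgroup between $T$ and $P$. Then $\theta^\vee$ is a central co-character of $L$ that defines $P$. Any central co-character of $L$ defining $P$ is a dominant co-character of $T$, so only one of them has type $\theta^\vee$. This co-character is therefore Galois invariant.
\end{proof}

For a dominant co-character $\lambda$ of a split simple simply-connected group of rank $r$ we have
\begin{equation}\label{eq:ad}
 \ad\cE_\lambda\approx\cO^{r}\oplus\bigoplus_\alpha\cO(\langle\alpha,\lambda\rangle),
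\end{equation}
where $\alpha$ runs over the roots. Hence
\[
 d(\lambda):=\dim H^1(\P^1,\ad\cE_\lambda)=\sum_{\alpha>0}\max(\langle\alpha,\lambda\rangle-1,0).
\]

\begin{lemma}\label{lm:roots}
We have $d(\lambda)=0$ if and only if $\lambda=0$, and $d(\lambda)=1$ if and only if $\lambda=\theta^\vee$.
\end{lemma}
\begin{proof}
We use two facts from~\cite[Ch.~VI]{Bou}. First, $\langle\alpha,\theta^\vee\rangle\in\{0,1\}$ for every positive root $\alpha\ne\theta$. Second, minuscule coweights do not lie in the coroot lattice. Thus an element $\mu$ of that lattice with $|\langle\alpha,\mu\rangle|\le1$ for all roots $\alpha$ is zero.

The second fact gives the first claim, and the first fact gives $d(\theta^\vee)=1$. Assume that $d(\lambda)=1$. Then $\langle\theta,\lambda\rangle=2$, and $\langle\alpha,\lambda\rangle\in\{0,1\}$ for all other positive roots. So $|\langle\alpha,\lambda-\theta^\vee\rangle|\le1$ for all $\alpha$, and $\lambda=\theta^\vee$.
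\end{proof}

\section{The stack of framed bundles}\label{sect:stack}
In this section $U$ is the spectrum of a Dedekind domain and $\bG$ is a simple simply-connected $U$-group scheme. Let $\Bun$ be the $U$-stack of $\bG$-bundles over $\P^1$. It is algebraic and locally of finite presentation~\cite{HR}. It is smooth over $U$, because coherent sheaves on a curve have no second cohomology. Let $\cB$ be the stack of framed bundles. It is a $\bG$-bundle over $\Bun$, so it is smooth over $U$ as well. In particular both stacks are regular.

Let $\cB^0\subset\cB$ be the locus where $H^1(\P^1,\ad\cE)=0$. Let $\cB'\subset\cB$ be the locus where this space has dimension at least two. By semi-continuity $\cB^0$ is open and $\cB'$ is closed. Let $\Theta$ be the complement of $\cB^0$ with its reduced structure.

\begin{proposition}\label{pr:stack}
\begin{enumerate}
\item The trivial bundle gives an isomorphism $U\to\cB^0$.
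\item The substack $\Theta$ is an effective Cartier divisor. The locus $\cB'$ has codimension at least two in every fiber of $\cB\to U$.
\item The points of $\Theta-\cB'$ are the bundles of type $\theta^\vee$, and $\Theta$ is smooth over $U$ at these points.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{lm:roots}, a $T$-point of $\cB^0$ is a framed bundle $\cE$ that is trivial on all geometric fibers. Since $H^1(\P^1,\cO)=0$, the functor of sections of $\cE$ over $\P^1$ is smooth and surjective over $T$. Since $\bG(\P^1_{T'})=\bG(T')$ for all $T'$, it is a $\bG$-bundle over $T$. Evaluation at $t=0$ identifies it with $\cE|_{t=0}$. Thus the framing extends to a unique trivialization of $\cE$.

(ii) The automorphism group of $\cE_\lambda$ over an algebraically closed field is smooth, so the locus of bundles of type $\lambda$ has codimension $d(\lambda)$ in its fiber; see~\cite{Ram}. On a quasi-compact open substack $d(\lambda)$ is bounded, so only finitely many types occur. This proves the claim about $\cB'$, and it shows that $\cB^0$ is dense in every fiber.

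By~\eqref{eq:ad}, the bundle $(\ad\cE_\lambda)(-1)$ has Euler characteristic zero, and its cohomology vanishes exactly when $\lambda=0$. Hence $\Theta$ is, as a set, the zero locus of the canonical section of a determinant of cohomology. So $\Theta$ has pure codimension one. It is a Cartier divisor because $\cB$ is regular.

(iii) The first claim is Lemma~\ref{lm:roots}. The second is \'etale local on $U$, so we may assume that $\bG$ is split. The divisor $\Theta$ is the preimage of the reduced locus $\Theta_0\subset\Bun$ of non-trivial bundles. It therefore suffices to treat $\Theta_0$.

Let $s$ be a coordinate on $\A^1_U$. Over $\P^1\times\A^1_U$ consider the extension
\[
 0\to\cO(-1)\to\cV\to\cO(1)\to0
\]
whose class is $s$ times a generator of $H^1(\P^1,\cO(-2))$. The bundle $\cV$ is fiberwise trivial where $s\ne0$, and it splits where $s=0$. Extend the structure group along the homomorphism $SL(2)\to\bG$ attached to $\theta$. We get a morphism $c:\A^1_U\to\Bun$, which sends the section $s=0$ to $\cE_{\theta^\vee}$.

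On each fiber, the space $H^1(\P^1,\ad\cE_{\theta^\vee})$ is one-dimensional and comes from the summand $\cO(-2)$ in~\eqref{eq:ad}. The Kodaira--Spencer class of $c$ at $s=0$ generates it. Thus $c$ is smooth along $s=0$. It follows that $c^{-1}(\Theta_0)$ is reduced. Its support is the section $s=0$, so it equals this section, which is smooth over $U$. Hence $\Theta_0$ is smooth over $U$ at the points of type $\theta^\vee$.
\end{proof}

For an arc $a$ at $x$, the generic point of $\spec\hat\cO_x$ maps to $\cB^0$. So $a^*\Theta$ is a multiple of the closed point. We denote its multiplicity by $m(a)$. By Proposition~\ref{pr:stack}(i), the arc is trivial if and only if $m(a)=0$.

\subsection{Formal charts}\label{sect:charts}
Let $x\in U$ be a closed point. Set $\cO=\hat\cO_x$ and $\kappa=k(x)$, and let $\pi$ be a uniformizer of $\cO$. Let $b$ be a $\kappa$-point of $\cB$ over $x$. By~\cite[Thm.~6.3]{LMB} there is a smooth morphism $W\to\cB$ from an affine scheme such that $b$ lifts to a point $w\in W(\kappa)$. The completed local ring of $W$ at $w$ is isomorphic to
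\[
 \Lambda=\cO[[z_1,\ldots,z_N]].
\]
We call $\spec\Lambda\to\cB$ a \emph{formal chart at $b$}.

The preimage of $\Theta$ in the chart is given by a non-zero element $f\in\Lambda$. The preimage of $\cB'$ has codimension at least two. Since $W\to\cB$ is smooth and $\cO$ is complete, every $\cO$-point of $\cB$ extending $b$ lifts to an $\cO$-point of the chart. After a change of coordinates, this point is $z_1=\dots=z_N=0$.

\section{A proof of Theorem~\ref{th:class}}\label{sect:class}
We use the notation of Section~\ref{sect:dedekind}. Since $\bG_K$ is anisotropic, (A) shows that every framed bundle over $\P^1_K$ is trivial.

(i) Choose a non-zero $h\in R[t]$ such that $\cE$ is trivial where $h\ne0$. Let $Z\subset\P^1_U$ be the closure of the zero locus of $h$. Glue $\cE$ with the trivial bundle over $\P^1_U-Z$. The resulting bundle is defined away from $Z\cap(\infty\times U)$, which is a finite set of closed points. It extends to $\P^1_U$ by (C).

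Two extensions are both trivial over $\P^1_K$. In terms of trivializations, their identification over $\A^1_K$ is an element of $\bG(K[t])$, which is constant by (B). So the identification over $\A^1_U$ extends over the generic point of $\infty\times U$. By (C) it extends uniquely to $\P^1_U$.

(ii) By part (i) we have to classify the $U$-points of $\cB$. Such a point maps $\spec K$ to $\cB^0$. Hence it maps $U-S$ to $\cB^0$ for some finite set $S$ of closed points.

Fix $S$. By formal gluing~\cite{MB}, a framed bundle over $\P^1_U$ is equivalent to the following data: a framed bundle over $\P^1_{U-S}$, framed bundles over $\P^1_{\hat\cO_x}$ for $x\in S$, and identifications over $\P^1_{\hat K_x}$. Assume that the first bundle lies in $\cB^0$. By Proposition~\ref{pr:stack}(i), it is then uniquely trivial. The identifications exist exactly when the local bundles are arcs, and in that case they are unique. So the $U$-points of $\cB$ mapping $U-S$ to $\cB^0$ are classified by $\prod_{x\in S}\cA_x$. It remains to take the union over all $S$.

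(iii) If $\bG_{k(x)}$ is anisotropic, then by (A) every arc maps the closed point to $\cB^0$, so it is trivial. If $\bG_{k(x)}$ has a non-trivial co-character $\lambda$, then $\cE_\lambda$ with any framing is a $k(x)$-point $b$ of $\Theta$. Take a formal chart at $b$. The non-zero power series $f$ does not vanish at some point of $(\pi\cO)^N$. This point is a non-trivial arc. \hfill\qed

\begin{definition}\label{def:jump}
The \emph{jumping divisor} $J(\cE)$ is the pullback of $\Theta$ along the morphism $U\to\cB$ given by $\hat\cE$. Thus $m_x(\cE)=m(a_x)$, where $a_x$ is the arc of $\cE$ at $x$.
\end{definition}

Since $\Theta$ comes from $\Bun$, the divisor $J(\cE)$ does not depend on the framing. By Proposition~\ref{pr:stack}(i) and the uniqueness of $\hat\cE$, it vanishes if and only if $\cE$ is trivial. We need a slightly stronger statement.

\begin{lemma}\label{lm:adjoint}
If $J(\cE)\ne0$, then the $\bG^{\mathrm{ad}}$-bundle over $\A^1_U$ induced from $\cE$ is non-trivial.
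\end{lemma}
\begin{proof}
The uniqueness argument in part (i) applies to $\bG^{\mathrm{ad}}$ without change. So if the induced bundle is trivial over $\A^1_U$, then the bundle induced from $\hat\cE$ is trivial over $\P^1_U$. In that case $\ad\hat\cE$ is trivial on all fibers, and $J(\cE)=0$.
\end{proof}

\section{Arcs and zero-cycles}\label{sect:cycle}
We keep the notation of Section~\ref{sect:charts}. By Theorem~\ref{th:class}(ii), the two parts of Theorem~\ref{th:cycle} follow from the next two propositions.

\begin{proposition}\label{pr:necessary}
For every arc $a$ at $x$, the variety $Y_\kappa$ has an effective zero-cycle of degree $m(a)$.
\end{proposition}

The idea is to include the arc in a regular surface that avoids $\cB'$ outside its closed point.

\begin{lemma}\label{lm:surface}
Let $\Lambda=\cO[[z_1,\ldots,z_N]]$ with $N\ge1$, and let $I=(z_1,\ldots,z_N)$. Let $Z\subset\spec\Lambda$ be a closed subset of dimension at most $N-1$ that meets $\spec\Lambda/I$ at most in the closed point. Then $\Lambda\to\Lambda/I$ factors through a quotient $\Lambda\to\cO[[s]]$, in which $I$ generates the ideal $(s)$, such that $Z$ meets $\spec\cO[[s]]$ at most in the closed point.
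\end{lemma}
\begin{proof}
We use induction on $N$. For $N=1$ there is nothing to prove. Let $N>1$, and let $\fm$ be the maximal ideal of $\Lambda$. Let $\mathfrak q_1,\ldots,\mathfrak q_l$ be the generic points of the positive-dimensional components of $Z$. None of them contains $I$, and $I\ne\fm I$. By prime avoidance there is $g\in I$ outside $\fm I$ and outside all $\mathfrak q_j$.

Since $g\notin\fm I$, one of the coefficients of the linear part of $g$ is a unit. So after a change of coordinates preserving $I$, we may assume that $g=z_N$. The intersection of $Z$ with $\spec\Lambda/(g)$ has dimension at most $N-2$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:necessary}]
We may assume that $m:=m(a)>0$. Take a formal chart at the closed point of $a$ in which $a$ is given by $z_1=\dots=z_N=0$. We have $N\ge1$, because $\Theta$ contains no component of a fiber of $\cB\to U$.

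The preimage $Z$ of $\cB'$ has dimension at most $N-1$. It does not contain the generic point of the arc, which lies in $\cB^0$. By Lemma~\ref{lm:surface} we get a morphism
\[
 \spec A\to\cB,\qquad A=\cO[[s]].
\]
It restricts to $a$ on $s=0$, and it maps no point other than the closed one to $\cB'$. We still write $f\in A$ for the equation of $\Theta$. Then $\length A/(f,s)=m$.

The ring $A$ is factorial, so the divisor of $f$ is $\sum_ie_i[\fp_i]$, where the $\fp_i$ are primes of height one not containing $s$. Let $B_i$ be the normalization of $A/\fp_i$. It is a complete discrete valuation ring, finite over $A/\fp_i$. Denote its valuation by $v_i$ and its residue field by $\kappa_i$. Additivity of intersection numbers gives
\begin{equation}\label{eq:degree}
 m=\sum_ie_i\length A/(\fp_i,s)=\sum_ie_i\,v_i(s)\,[\kappa_i:\kappa].
\end{equation}

Let $F_i$ be the fraction field of $B_i$. The point $\spec F_i$ maps to $\Theta-\cB'$, so it gives a framed bundle of type $\theta^\vee$ over $\P^1_{F_i}$. By (A), the group $\bG_{F_i}$ has a co-character of type $\theta^\vee$. Hence $Y$ has an $F_i$-point. Since $Y$ is projective over $U$, this point extends to $B_i$ and specializes to a morphism $y_i:\spec\kappa_i\to Y_\kappa$. The zero-cycle
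\[
 \sum_ie_i\,v_i(s)\,(y_i)_*[\spec\kappa_i]
\]
is effective, and it has degree $m$ by~\eqref{eq:degree}.
\end{proof}

\begin{proposition}\label{pr:sufficient}
If $Y$ has a $\kappa$-point, then for every $m\ge1$ there is an arc $a$ at $x$ with $m(a)=m$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lm:cochar}, the group $\bG_\kappa$ has a co-character $\lambda$ of type $\theta^\vee$. The bundle $\cE_\lambda$ with any framing is a $\kappa$-point $b$ of $\Theta-\cB'$. Take a formal chart at $b$. By Proposition~\ref{pr:stack}(iii), the reduction of $f$ modulo $\pi$ has a non-zero linear part. So we can choose the coordinates in such a way that $f=z_1$. The $\cO$-point $z_1=\pi^m$, $z_2=\dots=z_N=0$ is the required arc.
\end{proof}

Theorem~\ref{th:cycle} is proved.

\section{Exotic bundles for reductive groups}\label{sect:constructing}
\begin{proposition}\label{pr:reductive}
Let $H$ be a reductive group over a field $F$. Assume that $H$ is not totally isotropic. Then there are a generically trivial $H$-bundle $\cE$ over $\A^1_{F[z]}$, trivial along $t=0$, and a local ring $R$ of $F[z]$ at a closed point, such that $\cE$ is non-trivial over $\A^1_R$.
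\end{proposition}
\begin{proof}
There are a finite separable extension $L/F$ and an anisotropic simple simply-connected $L$-group $H_1$ such that $\Res_{L/F}H_1^{\mathrm{ad}}$ is a direct factor of $H^{\mathrm{ad}}$. We have homomorphisms
\[
 \Res_{L/F}H_1\to H\to\Res_{L/F}H_1^{\mathrm{ad}},
\]
whose composition is the natural isogeny.

The group $H_1$ splits over a finite separable extension of $L$, and this extension is the residue field of a closed point $x\in\spec L[z]$. By Theorem~\ref{th:cycle}(ii), there is a generically trivial framed $H_1$-bundle over $\A^1_{L[z]}$ with jumping divisor $x$. We view it as a $\Res_{L/F}H_1$-bundle over $\A^1_{F[z]}$, and let $\cE$ be the induced $H$-bundle.

Let $R$ be the local ring of $F[z]$ at the image of $x$. If $\cE$ were trivial over $\A^1_R$, then the induced $H_1^{\mathrm{ad}}$-bundle would be trivial over $\A^1_{R\otimes_FL}$. But $R\otimes_FL$ is a localization of $L[z]$ whose spectrum contains $x$, so this contradicts Lemma~\ref{lm:adjoint}.
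\end{proof}

\subsection{Proof of Theorem~\ref{th:converse}}
We spread a bundle out from $K$ to $R$ by rescaling the variables. The idea goes back to Quillen~\cite{Qui}, and we use it in the form found in~\cite[Sect.~3]{Liu}.

By Proposition~\ref{pr:reductive}, there is a non-trivial generically trivial $\bG$-bundle $\cE$ over $\spec K[z,t]$ with a trivialization at the origin. The field $K$ is infinite, since reductive groups over finite fields are quasi-split. So $\cE$ is Zariski locally trivial by~\cite{FP}. Set
\[
 A=R\times_KK[z,t]=R+(z,t)K[z,t].
\]
By Milnor patching for bundles (see~\cite[Sect.~3]{Liu}), we can glue $\cE$ with the trivial bundle over $R$. We obtain a bundle $\cE_A$ over $A$.

\emph{We claim that $\cE_A$ is Zariski locally trivial.} Choose $h\in K[z,t]$ with $h(0,0)=1$ such that $\cE$ is trivial where $h\ne0$. After multiplying the trivialization by an element of $\bG(K)$, we may assume that it extends the given one at the origin. Then $\cE_A$ is trivial over $A[h^{-1}]=R\times_KK[z,t,h^{-1}]$. The remaining points of $\spec A$ lie in the open subscheme $\A^2_K-\{0\}$, where $\cE_A$ coincides with $\cE$. This proves the claim.

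The ring $A$ is the filtered union of the polynomial rings $R[z/r,t/r]$, where $r$ runs over the non-zero elements of $R$. So $\cE_A$, together with trivializations on a finite open cover, descends to one of these rings. The resulting bundle over $\A^2_R$ is Zariski locally trivial, and its restriction to $\A^2_K$ is $\cE$. It is not a pullback, because $\cE$ is trivial at the origin and non-trivial. \hfill\qed

\subsection{Proof of Theorem~\ref{th:crit}}
Clearly (i) implies (ii).

Assume that (iii) fails for a bundle $\cF$ over a field $F$. Apply Proposition~\ref{pr:reductive} to $H=\Aut(\cF)$. Twisting by $\cF$ turns the resulting $H$-bundle into a $G$-bundle over $\A^1_R$. This bundle restricts to $\cF_R$ along $t=0$, but it is not the pullback of $\cF_R$. Hence it is not a pullback at all, and (ii) fails.

Now assume (iii). \emph{We claim that $\Aut(\cF)$ is totally isotropic for every $G$-bundle $\cF$ over a local $k$-algebra $R$.} Choose an embedding $G\subset GL(N)$, and consider the $G$-bundle $GL(N)\to W:=GL(N)/G$. Its automorphism group scheme is totally isotropic at the generic point of $W$. The corresponding parabolic subgroup spreads out to a dense open subset $W^0\subset W$.

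Since $GL(N)$-bundles over $R$ are trivial, $\cF$ is the pullback of $GL(N)\to W$ along some $w\in W(R)$. Replacing $w$ by $gw$ with $g\in GL(N,k)$ does not change this pullback. The group $GL(N)$ acts transitively on $W$, and its $k$-points are dense in it after any extension of scalars. So we can choose $g$ such that $gw$ maps the closed point, and hence all of $\spec R$, to $W^0$. This proves the claim.

Let $R$ be a regular $k$-algebra. We may assume that it is a domain, with fraction field $K$. Let $\cE$ be a $G$-bundle over $\A^n_R$, let $\cF$ be its restriction to the origin, and let $p:\A^n_R\to\spec R$ be the projection. Apply (D) successively over the fields $K(t_1,\ldots,t_j)$ for $j=n-1,\ldots,0$. We see that $\cE$ and $p^*\cF$ are isomorphic at the generic point.

Thus $\Iso(p^*\cF,\cE)$ is a generically trivial bundle under the totally isotropic group scheme $\Aut(\cF)$. By (E) it is a pullback. It is trivial at the origin, so it is trivial, and $\cE\approx p^*\cF$. \hfill\qed

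\subsection{Proof of Corollary~\ref{cor:list}}
We recall how condition (iii) is checked. If it fails for a group, then it fails for all central quotients of this group. By~\cite{Tit} (see also~\cite{Ofe}), a split simple simply-connected group of type other than $A_n$, $C_n$, and $D_5$ has an anisotropic strongly inner form over some extension of $k$. Here $B_2=C_2$ and $D_3=A_3$. Three types remain.

\emph{Type $A$.} The forms $\Aut(\cF)$ of $SL(n)/\mu_d$ correspond to central simple algebras of degree $n$ and exponent dividing $d$. Such a form is anisotropic exactly when the algebra is a division algebra. The index and the exponent have the same prime factors, so this is impossible if some prime divides $n$ but not $d$. Otherwise, a tensor product of generic symbol algebras of prime degrees is a division algebra of the required kind.

\emph{Type $C$.} All $Sp(2n)$-bundles over a field are trivial. The adjoint group has an anisotropic form, given by a diagonal hermitian form with independent variable coefficients over a quaternion division algebra.

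\emph{Type $D_5$.} The quadratic form $\langle s_1,\ldots,s_9,-s_1\cdots s_9\rangle$ over $k(s_1,\ldots,s_9)$ is anisotropic and has trivial discriminant. This excludes $SO(10)$ and the adjoint group. Finally, a $Spin(10)$-bundle gives a ten-dimensional quadratic form with trivial discriminant and trivial Clifford invariant. Such a form is isotropic by a theorem of Pfister~\cite{Pfi}, so its spinor group is isotropic. \hfill\qed

\begin{thebibliography}{Ces2}

\bibitem[Ans]{Ans}
Johannes Ansch\"utz.
A Tannakian classification of torsors on the projective line.
{\em C. R. Math. Acad. Sci. Paris}, 356, 2018.

\bibitem[BFG]{BFG}
Alexander Braverman, Michael Finkelberg, and Dennis Gaitsgory.
Uhlenbeck spaces via affine Lie algebras.
In {\em The unity of mathematics}, Progr. Math. 244, pages 17--135. Birkh\"auser, 2006.

\bibitem[Bou]{Bou}
Nicolas Bourbaki.
{\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}.
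Hermann, Paris, 1968.

\bibitem[\v Ces1]{Ces1}
K\k estutis \v Cesnavi\v cius.
Problems about torsors over regular rings.
{\em Acta Math. Vietnam.}, 47:39--107, 2022.

\bibitem[\v Ces2]{Ces2}
K\k estutis \v Cesnavi\v cius.
Torsors on the complement of a smooth divisor.
arXiv:2204.08233.

\bibitem[CTS]{CTS}
Jean-Louis Colliot-Th\'el\`ene and Jean-Jacques Sansuc.
Fibr\'es quadratiques et composantes connexes r\'eelles.
{\em Math. Ann.}, 244:105--134, 1979.

\bibitem[Fed]{Fed}
Roman Fedorov.
Affine Grassmannians of group schemes and exotic principal bundles over $\A^1$.
{\em Amer. J. Math.}, 138(4):879--906, 2016.

\bibitem[FP]{FP}
Roman Fedorov and Ivan Panin.
A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields.
{\em Publ. Math. IH\'ES}, 122:169--193, 2015.

\bibitem[Gil]{Gil}
Philippe Gille.
Torseurs sur la droite affine.
{\em Transform. Groups}, 7:231--245, 2002. Erratum, 10:267--269, 2005.

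\bibitem[Guo]{Guo}
Ning Guo.
Grothendieck--Serre for quasi-split groups over two-dimensional regular local rings.
arXiv:2611.29864.

\bibitem[HR]{HR}
Jack Hall and David Rydh.
Coherent Tannaka duality and algebraicity of Hom-stacks.
{\em Algebra Number Theory}, 13, 2019.

\bibitem[Lin]{Lin}
Hartmut Lindel.
On the Bass--Quillen conjecture concerning projective modules over polynomial rings.
{\em Invent. Math.}, 65:319--323, 1981/82.

\bibitem[Liu]{Liu}
Fei Liu.
The unramified Grothendieck--Serre conjecture.
arXiv:2609.20015.

\bibitem[LMB]{LMB}
G\'erard Laumon and Laurent Moret-Bailly.
{\em Champs alg\'ebriques}.
Springer, Berlin, 2000.

\bibitem[MB]{MB}
Laurent Moret-Bailly.
Un probl\`eme de descente.
{\em Bull. Soc. Math. France}, 124:559--585, 1996.

\bibitem[Ofe]{Ofe}
Danny Ofek.
Reduction of structure to parabolic subgroups.
{\em Doc. Math.}, 27, 2022.

\bibitem[Par]{Par}
S.~Parimala.
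Failure of a quadratic analogue of Serre's conjecture.
{\em Amer. J. Math.}, 100:913--924, 1978.

\bibitem[Pfi]{Pfi}
Albrecht Pfister.
Quadratische Formen in beliebigen K\"orpern.
{\em Invent. Math.}, 1:116--132, 1966.

\bibitem[Qui]{Qui}
Daniel Quillen.
Projective modules over polynomial rings.
{\em Invent. Math.}, 36:167--171, 1976.

\bibitem[Rag]{Rag}
Madabusi~S. Raghunathan.
Principal bundles on affine space and bundles on the projective line.
{\em Math. Ann.}, 285:309--332, 1989.

\bibitem[Ram]{Ram}
Annamalai Ramanathan.
Deformations of principal bundles on the projective line.
{\em Invent. Math.}, 71:165--191, 1983.

\bibitem[RR]{RR}
Madabusi~S. Raghunathan and Annamalai Ramanathan.
Principal bundles on the affine line.
{\em Proc. Indian Acad. Sci. Math. Sci.}, 93:137--145, 1984.

\bibitem[Sus]{Sus}
Andrei~A. Suslin.
Projective modules over polynomial rings are free.
{\em Dokl. Akad. Nauk SSSR}, 229:1063--1066, 1976.

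\bibitem[Tit]{Tit}
Jacques Tits.
Strongly inner anisotropic forms of simple algebraic groups.
{\em J. Algebra}, 131:648--677, 1990.

\bibitem[Tur]{Tur}
Artur Tursunbaev.
The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms.
arXiv:2612.04284.

\end{thebibliography}

\end{document}
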